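\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\operatorname{I}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\mc}[1]{{\mathcal #1}}

\title[Large deviations for renewal processes: a short proof]
{A short proof of the large deviations principle for renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lefevere, Mariani and Zambotti proved a large deviations principle for
the empirical measure of the recurrence times of a renewal process, with
no assumption on the law of the waiting times. We give a short proof of
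their theorem in the same generality. Both bounds come from a pathwise
comparison of the empirical measure with a measure-valued random walk.
Besides basic facts on weak convergence, we use only the strong law of
large numbers and the variational formula for the relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
When the waiting times of a renewal process lack some exponential moment,
the process can spend a positive fraction of its time in very long
renewal intervals at a finite exponential cost. Lefevere, Mariani and
Zambotti \cite{LMZ} showed that this adds an affine term to the rate
functional which the Donsker-Varadhan theory \cite{DV} would predict.
Their theorem explains the affine stretches found in the rate functionals
of some models of heat conduction.

Much of the work in their proof, and in its later extensions, goes into
an analysis of the rate functional, through which the affine term is
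reached by approximation. The aim of this paper is to prove the theorem
without that analysis.

\subsection{A motivating example}\label{s:example}
Let the waiting times take the value $j!$ with probability $e^{-j!}/Z$,
where $j\ge1$ and $Z$ is a normalizing constant. How can $[0,t]$ be
covered by long renewal intervals? A single interval is too expensive:
for $t=j!$, a waiting time exceeds $t$ with probability
$O(e^{-(j+1)t})$. Fix instead a large $M=j!$ and ask that
$\lceil t/M\rceil$ consecutive waiting times be equal to $M$. The
probability of this event decays in $t$ with exponential rate
$1+(\log Z)/M$. This is close to $1$, which is the threshold for the
existence of exponential moments. We shall produce the affine term by an
event of this kind, for every law of the waiting times.

\subsection{Empirical measures}
Let $(\tau_i)_{i\ge1}$ be i.i.d.\ with an arbitrary law $\psi$ on
$]0,+\infty[$, and set
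\[
S_0:=0,\qquad S_n:=\tau_1+\dots+\tau_n,\qquad
N_t:=\inf\{n\ge0\,:\,S_n>t\}.
\]
We discard the null event on which $(S_n)$ is bounded. The backward and
forward recurrence times and their empirical measure are
\[
A_t:=t-S_{N_t-1},\qquad B_t:=S_{N_t}-t,\qquad
\mu_t:=\frac1t\int_0^t\delta_{(A_s,B_s)}\,ds .
\]
We write $\cP(Y)$ for the space of Borel probability measures on a Polish
space $Y$, with the weak topology, and ${\bf P}_t$ for the law of $\mu_t$
on $\cP(]0,+\infty]^2)$.

\subsection{The rate functional}
The integral of $f$ with respect to $\mu$ is written $\mu(f)$. In
expressions such as $\psi(e^{c\tau})$ the letter $\tau$ stands for the
identity map. We agree that $0\cdot\infty=0$, $1/\infty=0$ and
$1/0=+\infty$. The relative entropy $\H(\nu\,|\,\psi)$ equals
$\nu(\log\frac{d\nu}{d\psi})$ if $\nu\ll\psi$, and $+\infty$ otherwise.
Set
\[
\xi:=\sup\{c\ge0\,:\,\psi(e^{c\tau})<+\infty\}\in[0,+\infty].
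\]

For $x\in[0,+\infty]$ let $\kappa_x$ be the law of $(Ux,(1-U)x)$, with
$U$ uniform on $]0,1[$. In particular
$\kappa_\infty=\delta_{(+\infty,+\infty)}$. Let
$\Delta\subset\cP(]0,+\infty]^2)$ be the set of measures
\begin{equation}\label{e:Delta}
\mu=\alpha\,\mu_0+(1-\alpha)\,\kappa_\infty,\qquad
\mu_0=\int\kappa_x\,\pi(dx),
\end{equation}
where $\alpha\in[0,1]$, $\pi\in\cP(]0,+\infty[)$ and
$\pi(1/\tau)<+\infty$. Under such a $\mu$ the sum of the two coordinates
has law $\alpha\pi+(1-\alpha)\delta_{+\infty}$. Hence $\mu$ determines
$\alpha$, and also $\pi$ if $\alpha>0$.

\begin{definition}
For $\mu\in\Delta$ as in \eqref{e:Delta}, set
\[
\I(\mu):=\alpha\,\pi(1/\tau)\H(\tilde\pi\,|\,\psi)+(1-\alpha)\,\xi,
\qquad\text{where}\quad
\tilde\pi(dx):=\frac{\pi(dx)}{x\,\pi(1/\tau)} .
\]
For $\mu\notin\Delta$, set $\I(\mu):=+\infty$.
\end{definition}

\subsection{The large deviations principle}
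The following statement is \cite[Theorem~1.4]{LMZ}, the main result of
that paper.

\begin{theorem}\label{t:main}
The functional $\I$ is good, that is, its sublevel sets are compact in
$\cP(]0,+\infty]^2)$. For every closed set $\mc C$ and every open set
$\mc O$ in this space,
\begin{align}
\varlimsup_{t\to+\infty}\frac1t\log{\bf P}_t(\mc C)&\le-\inf_{\mc C}\I,
\label{e:upper}\\
\varliminf_{t\to+\infty}\frac1t\log{\bf P}_t(\mc O)&\ge-\inf_{\mc O}\I .
\label{e:lower}
\end{align}
\end{theorem}

\subsubsection{Some comments on the proof}
For $s\in[S_{i-1},S_i[$ we have $(A_s,B_s)=(s-S_{i-1},S_i-s)$. Therefore
\begin{equation}\label{e:W}
W_n:=\int_0^{S_n}\delta_{(A_s,B_s)}\,ds
=\sum_{i=1}^n\tau_i\,\kappa_{\tau_i},\qquad n\ge0,
\end{equation}
is a random walk in the cone of positive measures, and its total mass is
the elapsed time. We read Theorem~\ref{t:main} as a hitting problem for
this walk. On one side, $t\mu_t(f)\le\sup_nW_n(f)+o(t)$ for continuous
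$f$, and the upper bound follows from a union bound over $n$. On the
other side, if $W_n/t$ is close to a probability measure $\mu$ for
\emph{some} $n$, then comparing masses shows that $S_n/t$ is close to
$1$, so that $\mu_t$ is close to $\mu$. For the lower bound we may thus
choose $n$ freely, and build the two summands of $\mu$ in
\eqref{e:Delta} from two independent blocks of waiting times.

\subsection{Relation with earlier proofs}
In \cite{LMZ}, goodness comes from a $\Gamma$-convergence result
\cite[Proposition~2.1]{LMZ}, which also approximates each
$\mu\in\Delta$, together with its rate, by measures with $\alpha=1$. The
lower bound combines this approximation with a law of large numbers for
$\mu_t$, an entropy estimate and a diagonal argument. The upper bound
uses exponential tightness, the closedness of $\Delta$, a comparison of
$\mu_t$ with an element of $\Delta$, a moment bound and a minimax lemma.

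The closest work is that of Mariani and Zambotti \cite{MZ14} on processes
which are constant between renewals; see also \cite{MZ16} for Markov
renewal processes. The theorem of \cite{MZ14} covers $A_t+B_t$. Followed
by a contraction and an estimate of the last renewal interval, it gives
the shortest earlier route to Theorem~\ref{t:main} that we know. Its
proof avoids exponential tightness by compactifying the state space. It
still proves both inequalities in a dual formula for the rate, uses the
renewal theorem in the moment bound, and reaches the singular measures
through an approximation result \cite[Proposition~2.6]{MZ14}. Zamparo
\cite{Z} treats rewards in a Banach space, starting from Cram\'er's
theorem in that space. His rate functions are built from Legendre
transforms and would still have to be identified with $\I$.

We borrow from these papers. The compactification and the form of the
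dual formula come from \cite[Propositions~2.1 and~2.4]{MZ14}. The last
two families of test functions in Lemma~\ref{l:test} are continuous
variants of those in \cite{LMZ,MZ14}. The geometric series in
Proposition~\ref{p:half} and the use of continuity at
$(+\infty,+\infty)$ in Lemma~\ref{l:last} appear in
\cite[Section~3]{LMZ}, and an incomplete step is compared with its two
endpoints in the proof of \cite[Lemma~3.1]{MZ14}. Waiting times
conditioned to be large underlie the approximations in
\cite{LMZ,MZ14,MZ16}. A deterministic number of steps, followed by
constrained waiting times, is used in \cite[Section~2.2]{Z}. Hitting
problems for random walks go back to Lundberg and Cram\'er, see
\cite{BM,C} for walks in $\R^d$, and the change of measure in
Lemma~\ref{l:blocks} is the classical one.

The simplification has three sources. First, Lemma~\ref{l:mass} removes
the random index $N_t$ from the lower bound, so that one explicit event
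serves for each $\mu$ of finite rate. No approximation of $\I$, diagonal
argument or renewal theorem is left. Second, Lemma~\ref{l:last} holds for
every continuous $f$, so that a single exponential estimate gives the
upper bound both on and off $\Delta$. Third, the lower semicontinuity of
$\I$ is never used, and is read off from the two bounds at the end. The
other results of \cite{LMZ}, on cumulative processes and on stability in
$\psi$, are neither needed nor discussed here.

\section{The functional $\I$}

From now on we work on the compact space $X:=[0,+\infty]^2$, so that
$\cP(X)$ is compact, and we keep $\I=+\infty$ outside $\Delta$. By the
portmanteau theorem, the topology of $\cP(]0,+\infty]^2)$ is the one
induced by $\cP(X)$. This subspace contains $\Delta$ and all values of
$\mu_t$. Each of its closed or open subsets is therefore the trace of a
closed or open subset of $\cP(X)$ with the same probability and the same
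infimum of $\I$, and the sublevel sets of $\I$ are the same in both
spaces. Hence it suffices to prove Theorem~\ref{t:main} in $\cP(X)$.

For $f\in C(X)$ set
\[
\bar f(x):=\kappa_x(f),\qquad f^\circ(a,b):=f(a,b)-\bar f(a+b).
\]
By dominated convergence $\bar f$ is continuous on $[0,+\infty]$. If
$f(a,b)=g(a+b)$, then $\bar f=g$. Thus for every $f\in C(X)$
\begin{equation}\label{e:circ}
f^\circ\in C(X),\qquad \overline{f^\circ}=0,\qquad
f^\circ(+\infty,+\infty)=0 .
\end{equation}
Define
\[
\Gamma:=\big\{f\in C(X)\,:\,\psi\big(e^{\tau\bar f}\big)<1\big\}.
\]

We recall the variational formula \cite[Lemma~6.2.13]{DZ}: for
probability measures $\nu,\psi$ on a Polish space, $\H(\nu\,|\,\psi)$ is
the supremum of $\nu(\varphi)-\log\psi(e^\varphi)$ over all bounded
continuous $\varphi$. Apply it on $[0,+\infty]$. Since adding a constant
to $\varphi$ does not change this expression,
\begin{equation}\label{e:var}
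\H(\nu\,|\,\psi)=\sup\big\{\nu(\varphi)\,:\,
\varphi\in C([0,+\infty]),\ \psi(e^\varphi)<1\big\}.
\end{equation}
The next lemma is all that we need to know about $\I$.

\begin{lemma}\label{l:test}
For all $\mu\in\cP(X)$ we have $\I(\mu)\le\sup_{f\in\Gamma}\mu(f)$.
\end{lemma}

\begin{proof}
Let $p\in\cP([0,+\infty])$ be the law of $a+b$ under $\mu$.

\emph{Case 1: $\mu\ne\int\kappa_x\,p(dx)$.} Then
$\mu(f^\circ)=\mu(f)-p(\bar f)\ne0$ for some $f\in C(X)$. By
\eqref{e:circ}, $\lambda f^\circ-1\in\Gamma$ for every $\lambda\in\R$, so
the supremum is infinite.

\emph{Case 2: $p(1/\tau)=+\infty$.} Choose $\lambda$ so large that
$\psi(e^{1-\lambda\tau})<1$. For $\eps>0$ the function
$f_\eps(a,b):=(a+b+\eps)^{-1}-\lambda$ belongs to $\Gamma$, and
$\mu(f_\eps)\to+\infty$ as $\eps\downarrow0$ by monotone convergence.

\emph{Case 3: neither of the above holds.} Then $p(\{0\})=0$ and $\mu$ is
of the form \eqref{e:Delta}. Take $\varphi\in C([0,+\infty])$ with
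$\psi(e^\varphi)<1$, and $c\ge0$ with $\psi(e^{c\tau})<+\infty$. Set
\[
f_\eps(a,b):=g_\eps(a+b),\qquad
g_\eps(x):=\frac{\varphi(x)}{x+\eps}+c\,\min(\eps x,1).
\]
Then $g_\eps(+\infty)=c$, while for $x\in\,]0,+\infty[$
\[
\lim_{\eps\downarrow0}g_\eps(x)=\frac{\varphi(x)}x,\qquad
|g_\eps(x)|\le\frac{\|\varphi\|_\infty}x+c .
\]
By dominated convergence $\psi(e^{\tau g_\eps})\to\psi(e^\varphi)<1$, so
that $f_\eps\in\Gamma$ for small $\eps$. Again by dominated convergence,
\[
\mu(f_\eps)=\alpha\,\pi(g_\eps)+(1-\alpha)\,c\ \longrightarrow\
\alpha\,\pi(1/\tau)\,\tilde\pi(\varphi)+(1-\alpha)\,c .
\]
By \eqref{e:var}, the supremum of this limit over $\varphi$ and $c$ is
$\I(\mu)$.
\end{proof}

\section{Upper bound}

In this section we bound the probability of a half-space, and deduce
\eqref{e:upper} by compactness.

\subsection{The last renewal interval}

\begin{lemma}\label{l:last}
For all $f\in C(X)$ and $\eps>0$ there is a deterministic constant $C$
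such that
\[
t\,\mu_t(f)\le\sup_{n\ge0}W_n(f)+\eps t+C,\qquad t>0 .
\]
\end{lemma}

\begin{proof}
With $n=N_t$, we have by \eqref{e:W}
\[
t\,\mu_t(f)=\Big[W_{n-1}(f)+A_t\,\bar f(\tau_n)\Big]
+\int_0^{A_t}f^\circ(s,\tau_n-s)\,ds .
\]
Since $0\le A_t\le\tau_n$, the bracket lies between $W_{n-1}(f)$ and
$W_n(f)$. By \eqref{e:circ} there is $R<+\infty$ such that
$|f^\circ|\le\eps$ on $[R,+\infty]^2$. The set of $s\in[0,\tau_n]$ for
which $(s,\tau_n-s)$ is outside this square has length at most $2R$. As
$A_t\le t$, the integral is at most $\eps t+2R\|f^\circ\|_\infty$.
\end{proof}

\subsection{Half-spaces}

\begin{prop}\label{p:half}
For all $f\in\Gamma$ and $r\in\R$,
\[
\varlimsup_{t\to+\infty}\frac1t\log\bbP\big(\mu_t(f)>r\big)\le-r .
\]
\end{prop}

\begin{proof}
By \eqref{e:W}, $\E\,e^{W_n(f)}=q^n$ with $q:=\psi(e^{\tau\bar f})<1$.
For every $\eps>0$, Lemma~\ref{l:last} and the Markov inequality give
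\[
\bbP\big(\mu_t(f)>r\big)
\le\sum_{n\ge0}\bbP\big(W_n(f)>(r-\eps)t-C\big)
\le\frac{e^{C-(r-\eps)t}}{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, upper bound]
Let $\mc C\subset\cP(X)$ be closed, hence compact, and let
$r<\inf_{\mc C}\I$. By Lemma~\ref{l:test} the open sets
$\{\mu\,:\,\mu(f)>r\}$, $f\in\Gamma$, cover $\mc C$. Finitely many of
them suffice, so Proposition~\ref{p:half} yields
$\varlimsup_t\frac1t\log{\bf P}_t(\mc C)\le-r$. Now let
$r\uparrow\inf_{\mc C}\I$.
\end{proof}

\section{Lower bound}

In this section we prove \eqref{e:lower}, and then the goodness of $\I$.

\subsection{Reduction to the random walk}
Fix a dense sequence $(f_j)_{j\ge1}$ in the closed unit ball of $C(X)$,
with $f_1\equiv1$. Define a norm on the finite signed measures on $X$ by
\[
\|\rho\|:=\sup_{j\ge1}\frac{|\rho(f_j)|}j .
\]
For sequences of positive measures, convergence in this norm, convergence
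of the integral of each $f_j$, and weak convergence are equivalent,
because each of them keeps the masses bounded. Moreover
$|\rho(1)|\le\|\rho\|$, with equality if $\rho\ge0$ or $\rho\le0$.

\begin{lemma}\label{l:mass}
For all $\mu\in\cP(X)$, $t>0$ and $n\ge0$,
\[
\|\mu_t-\mu\|\le2\,\|W_n/t-\mu\| .
\]
\end{lemma}

\begin{proof}
By \eqref{e:W}, the measure $\mu_t-W_n/t$ is positive if $S_n\le t$ and
negative otherwise. Since $\mu_t(1)=\mu(1)$,
\[
\|\mu_t-W_n/t\|=|\mu(1)-W_n(1)/t|\le\|W_n/t-\mu\|,
\]
and the triangle inequality concludes the proof.
\end{proof}

\subsection{Two blocks of waiting times}

\begin{lemma}\label{l:blocks}
Let $\mu$ be as in \eqref{e:Delta} with $\I(\mu)<+\infty$, set
$m:=\alpha\,\pi(1/\tau)$, and let $\eps>0$. There are deterministic
integers $n=n(t)\ge0$ and $k=k(t)\ge0$ such that, for all large $t$,
\begin{align}
\bbP\big(\|W_n/t-\alpha\mu_0\|\le\eps\big)
&\ge\tfrac12\,e^{-t\,(m\H(\tilde\pi\,|\,\psi)+\eps)},\label{e:block1}\\
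\bbP\big(\|W_k/t-(1-\alpha)\kappa_\infty\|\le\eps\big)
&\ge e^{-t\,((1-\alpha)\xi+\eps)}.\label{e:block2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{e:block1}.} Take $n:=\lfloor mt\rfloor$. If
$\alpha=0$, then $W_n=0$ and the probability is $1$. Otherwise
$\H(\tilde\pi\,|\,\psi)<+\infty$, so that $h:=d\tilde\pi/d\psi$ exists
and $\log h\in L^1(\tilde\pi)$. Let $\tilde\bbP$ be the law under which
the $\tau_i$ are i.i.d.\ with law $\tilde\pi$. Their mean $1/\pi(1/\tau)$
is finite. By the strong law of large numbers, $\tilde\bbP$-a.s.\ as
$t\to+\infty$,
\begin{gather*}
\frac1t\,W_n(f_j)\to m\,\tilde\pi(\tau\bar f_j)=\alpha\,\mu_0(f_j)
\quad\text{for all $j$},\\
\frac1t\sum_{i=1}^n\log h(\tau_i)\to m\H(\tilde\pi\,|\,\psi).
\end{gather*}
Hence the $\tilde\bbP$-probability of the event
\[
G_t:=\Big\{\|W_n/t-\alpha\mu_0\|\le\eps,\quad
\prod_{i=1}^nh(\tau_i)\le e^{t\,(m\H(\tilde\pi\,|\,\psi)+\eps)}\Big\}
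\]
tends to $1$. As $G_t$ depends only on $\tau_1,\dots,\tau_n$, for large
$t$
\[
\frac12\le\tilde\bbP(G_t)
=\E\Big(\mathbf 1_{G_t}\prod_{i=1}^nh(\tau_i)\Big)
\le e^{t\,(m\H(\tilde\pi\,|\,\psi)+\eps)}\,\bbP(G_t).
\]

\emph{Proof of \eqref{e:block2}.} If $\alpha=1$, take $k:=0$. Otherwise
$\xi<+\infty$, and we argue as in Section~\ref{s:example}. Infinitely
many integers $M\ge1$ satisfy
\begin{equation}\label{e:M}
\psi([M,M+1[)\ge e^{-(\xi+\eps)M},
\end{equation}
for otherwise $\psi(e^{(\xi+\eps/2)\tau})$ would be finite. Since
$\kappa_x\to\kappa_\infty$ as $x\to+\infty$, we can fix one of them so
large that
\[
\|(x/M)\,\kappa_x-\kappa_\infty\|\le\eps/2
\qquad\text{for all }x\in[M,M+1[ .
\]
Take $k:=\lfloor(1-\alpha)t/M\rfloor$. By \eqref{e:M}, the event that
$\tau_1,\dots,\tau_k$ all lie in $[M,M+1[$ has probability at least
$e^{-(\xi+\eps)(1-\alpha)t}$. On this event, for $t\ge2M/\eps$,
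\[
\|W_k-(1-\alpha)\,t\,\kappa_\infty\|
\le\sum_{i=1}^k\|\tau_i\,\kappa_{\tau_i}-M\kappa_\infty\|+M
\le\frac{\eps t}2+M\le\eps t.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, lower bound]
Let $\mc O\subset\cP(X)$ be open, and let $\mu\in\mc O$ with
$\I(\mu)<+\infty$. For small $\eps>0$, the set $\mc O$ contains every
$\nu\in\cP(X)$ with $\|\nu-\mu\|\le4\eps$. Take $n$ and $k$ from
Lemma~\ref{l:blocks}. The increment $W_{n+k}-W_n$ is independent of $W_n$
and has the law of $W_k$. By Lemma~\ref{l:mass}, \eqref{e:block1} and
\eqref{e:block2}, for large $t$
\[
{\bf P}_t(\mc O)\ge\bbP\big(\|W_{n+k}/t-\mu\|\le2\eps\big)
\ge\tfrac12\,e^{-t\,(\I(\mu)+2\eps)} .
\]
We obtain \eqref{e:lower} by letting $t\to+\infty$, then
$\eps\downarrow0$, and optimizing over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, goodness]
Let $\mu\in\cP(X)$, $f\in\Gamma$ and $r<\mu(f)$. The open set
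$\{\nu\,:\,\nu(f)>r\}$ contains $\mu$. Applying \eqref{e:lower} and
Proposition~\ref{p:half} to it gives $\I(\mu)\ge r$. Together with
Lemma~\ref{l:test}, this shows that
\[
\I(\mu)=\sup_{f\in\Gamma}\mu(f),\qquad\mu\in\cP(X).
\]
So $\I$ is a supremum of continuous functions on the compact space
$\cP(X)$, and its sublevel sets are compact.
\end{proof}

\end{document}
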